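# Subsystem entropies of shifts of finite type without tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bland, McGoff and Pavlov proved that the entropies of the finite-type subshifts of a shift of finite type $X$ over a countably infinite amenable group are dense in $[0,h(X)]$. They also proved relative and sofic versions. The known proofs rest on tiling or quasi-tiling theorems for amenable groups. We give a short, self-contained proof of all these versions at once, using overlapping translates of a single Følner set.

## 1. Introduction

Throughout, as in [BMP], $G$ is a countably infinite amenable group and $h(\varnothing)=0$. We write SFT for shift of finite type.

**Theorem 1** ([BMP, Corollary 4.2 and Theorem 5.2]). *Let $V\subseteq W$ be $G$-subshifts with $h(V)<h(W)$, where $V$ may be empty.*

1. *If $W$ is an SFT, then the entropies of the SFTs $U$ with $V\subseteq U\subseteq W$ are dense in $[h(V),h(W)]$.*
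2. *If $W$ is sofic, then the entropies of the sofic shifts $U$ with $V\subseteq U\subseteq W$ are dense in $[h(V),h(W)]$.*

### Previous proofs

Desai [D], sharpening a result of Quas and Trow [QT], treated $G=\mathbb Z^d$ with $V=\varnothing$. I know of two proofs for general $G$.

The proof in [BMP] starts from the exact tilings of zero entropy constructed by Downarowicz, Huczek and Zhang [DHZ]. It forms the product of the SFT with a tiling system, forbids blocks one at a time, and controls the entropy by an inductively proved product formula. Part 2 requires a further theorem on SFT covers of sofic shifts.

The shorter route to part 1, recorded in [BMP, Remark 1.2], uses a theorem of Frisch and Tamuz [FT]: subshifts of entropy $c$ are generic among subshifts of entropy at least $c$. That deduction is brief, but the proof of their theorem uses low-entropy subshifts of disjoint quasi-tilings. These come from the multiscale construction of Ornstein and Weiss [OW] and from lemmas of [DHZ].

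### What is new

The contribution is the proof. We overwrite certain translates of one Følner set $F$ with standard fillings that depend only on their boundaries. This is done in finitely many rounds. Each round changes few sites, so it loses little entropy. After the last round, a configuration is mostly a superposition of standard fillings, so little entropy remains. Hence the entropy passes close to every intermediate value.

The simplification comes from letting different rounds overlap heavily. An overwrite remains legal whatever was done before it. The cost of the overlap is a factor independent of $F$, which the small boundary of $F$ absorbs. Thus it suffices that each translate cover a small fixed fraction of new sites, and one greedy pass achieves this.

The proof uses no tiling or quasi-tiling theorem, no auxiliary tiling system and no product formula. The sofic case needs no separate argument. Beyond elementary counting and compactness, it uses only basic properties of Shannon entropy, in a standard preliminary fact. The proof of Theorem 1 ends in Section 4. Section 5 shows that the same construction gives the cover theorem of [BMP], with the cover found inside any given one.

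Several ingredients are borrowed.

- Chains of subshifts with small entropy steps appear in [D] and [BMP].
- Fillings determined by the boundary are the completion maps of [FT].
- That sparse changes have little effect on entropy is standard. See [ŁS] for its use in realizing entropies.
- The selection rule in Lemma 3 is the basic greedy step of [OW], with the permitted overlap close to $1$ instead of close to $0$. Scheduling a greedy selection by a colouring is a standard device in Borel combinatorics.

## 2. Notation and standard facts

The letters $E,F,K,L,M$ denote nonempty finite subsets of $G$. Fix a Følner sequence $(E_n)$, so that $|ME_n|/|E_n|\to1$ for every $M$. Since $G$ is infinite, $|E_n|\to\infty$.

For a finite alphabet $A$, the group acts on $A^G$ by $(gx)(u)=x(ug)$. A *subshift* is a closed invariant set. For $S\subseteq A^G$, write $S_E=\{x|_E:x\in S\}$. An *SFT with window $K$* is a set of the form $\{x:(gx)|_K\in P\text{ for all }g\}$, where $P\subseteq A^K$.

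A *sofic shift* is the image of an SFT under a continuous equivariant map $\phi$ into a full shift. The graph of such a map is an SFT. Replacing the domain by the graph, we may assume that $\phi$ is *one-block*, meaning that it acts letter by letter.

The entropy of a nonempty subshift $Y$ is
$$h(Y)=\lim_{n\to\infty}\frac{\log|Y_{E_n}|}{|E_n|}=\inf_M\frac{\log|Y_M|}{|M|}.\tag{1}$$
The limit formula gives $h(Y\cup Y')=\max\{h(Y),h(Y')\}$.

The second equality in (1) is the infimum rule [DFR]. For completeness we recall its proof from Shearer's inequality [CGFS], which gives, for every nonempty $S\subseteq A^G$,
$$|M|\log|S_E|\le\sum_{g\in M^{-1}E}\log|S_{Mg}|.\tag{2}$$
To see (2), order $E$, let $\xi$ be uniform on $S_E$, and put $a_u=H(\xi_u\mid \xi_v,\ v<u)$. The chain rule gives $\log|S_E|=\sum_{u\in E}a_u$. Since conditioning does not increase entropy, it also gives $\log|S_{Mg}|\ge H(\xi|_{Mg\cap E})\ge\sum_{u\in Mg\cap E}a_u$. Each $u$ lies in $Mg$ for exactly $|M|$ elements $g$, so (2) follows by summing. Taking $S=Y$ gives $|M|\log|Y_{E_n}|\le|M^{-1}E_n|\log|Y_M|$. This proves (1), including the existence of the limit.

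A *partial labelling* of a set assigns labels to some of its points.

**Lemma 2.** *Let $k,q\ge1$. A set with at most $m$ points has at most $(kq)^s e^{m/k}$ partial labellings with labels from a given $q$-element set and with at most $s$ labelled points.*

*Proof.* Give a partial labelling with $j$ labelled points the weight $(kq)^{-j}$. The total weight is at most $(1+1/k)^m\le e^{m/k}$. Each labelling being counted has weight at least $(kq)^{-s}$. ∎

## 3. A greedy covering

The next lemma chooses the centres used in each round. It says that each round touches few sites, that there are few centres in total, and that few sites are never touched.

**Lemma 3.** *Let $F\subseteq L$ with $|L|=k|F|$, and let $N=|L|^2$. There are disjoint sets $C_1,\dots,C_N\subseteq G$, with union $C$, such that for each $i$ the translates $Lc$ with $c\in C_i$ are pairwise disjoint, and such that for every $E$, with $m=|LF^{-1}E|$,*

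$$\text{(a)}\ \ |E\cap FC_i|\le \frac mk,\qquad \text{(b)}\ \ |C\cap F^{-1}E|\le \frac{km}{|F|},\qquad \text{(c)}\ \ |E\setminus FC|\le \frac mk.$$

*Proof.* If $Lg'$ meets $Lg$, then $g'\in L^{-1}Lg$. For each $g$, there are therefore at most $N-1$ such elements $g'\ne g$. Going through an enumeration of $G$, we can thus colour $G$ with colours $1,\dots,N$ so that $Lg\cap Lg'=\varnothing$ whenever $g\ne g'$ have the same colour.

For $i=1,\dots,N$ in turn, let $C_i$ consist of all $c$ of colour $i$ whose *new part*
$$T_c=Fc\setminus F(C_1\cup\dots\cup C_{i-1})$$
has at least $|F|/k$ elements. Note that $Fc$ meets $E$ exactly when $c\in F^{-1}E$, and then $T_c\subseteq Lc\subseteq LF^{-1}E$.

(a) The sets $Lc$ with $c\in C_i$ are disjoint, so $|C_i\cap F^{-1}E|\le m/|L|$. Multiply by $|F|$.

(b) The sets $T_c$ with $c\in C\cap F^{-1}E$ are disjoint subsets of $LF^{-1}E$, each of size at least $|F|/k$.

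(c) Every translate $Fg$ has at most $|F|/k$ points outside $FC$, whether or not $g$ was selected. Counting the pairs $(u,g)$ with $u\in E\setminus FC$ and $u\in Fg$ gives
$$|F|\,|E\setminus FC|\le|F^{-1}E|\,|F|/k\le m|F|/k.\qquad∎$$

## 4. Proof of Theorem 1

**Proposition 4.** *Let $X\subseteq A^G$ be a nonempty SFT and let $\phi$ be a one-block map on $X$. Let $k\ge3$ be an integer, and put $\delta=(1+\log(k|A|))/k$. There are nonempty subshifts $X_0,\dots,X_N\subseteq X$, not necessarily nested, with*
$$X_0=X,\qquad h(\phi X_{i})\ge h(\phi X_{i-1})-\delta\quad(1\le i\le N),\qquad h(X_N)\le2\delta.$$

*Proof.* Let $K$ be a window for $X$, and write $\partial F=KK^{-1}F\setminus F$. Along the Følner sequence, $|\partial F|/|F|\to0$ and $|F|\to\infty$. So we can fix $F$ with $|\partial F|\le|F|$ and
$$k^3|F|^2|A|^{|\partial F|}\le e^{|F|/k^2}.\tag{3}$$
Choose $L\supseteq F\cup\partial F$ with $|L|=k|F|$. Take $C_1,\dots,C_N$ from Lemma 3, where $N=k^2|F|^2$.

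**The rounds.** For each $p\in X_{\partial F}$, fix a point $y_p\in X$ extending $p$. To *reset* $x\in X$ at $c\in G$, read the boundary pattern $p=(cx)|_{\partial F}$ and replace $x(fc)$ by $y_p(f)$ for all $f\in F$. Let $R_ix$ be the result of resetting $x$ simultaneously at all $c\in C_i$. These resets do not interfere, because the sets $Lc$ are disjoint.

We claim that $R_ix\in X$. If a translate $Kg$ meets some $Fc$ with $c\in C_i$, then it lies in $KK^{-1}Fc$. On that set $R_ix$ agrees with $c^{-1}y_p\in X$, where $p$ is the pattern read at $c$. On every other translate $Kg$, it agrees with $x$. This proves the claim.

Put $S_0=X$ and $S_i=R_i(S_{i-1})$. Let $X_i$ be the closure of $\bigcup_g gS_i$. This is a subshift of $X$, and
$$(X_i)_E=\{(gx)|_E:x\in S_i,\ g\in G\}.$$

In the next two steps, let $E=E_n$ and $m=|LF^{-1}E|$, so that $m/|E|\to1$ as $n\to\infty$. Lemma 3 applies to every translate $Eg$ with this same $m$. Both $E$ and $F^{-1}E$ have at most $m$ points.

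**Each round loses little entropy.** Let $x\in S_{i-1}$ and $g\in G$. By Lemma 3(a), the pattern $\phi(gx)|_E$ is obtained from $\phi(gR_ix)|_E$ by changing at most $m/k$ letters. By Lemma 2, there are at most $(k|A|)^{m/k}e^{m/k}=e^{\delta m}$ ways to specify such changes. Hence
$$|(\phi X_{i-1})_E|\le e^{\delta m}\,|(\phi X_i)_E|,$$
which gives $h(\phi X_{i-1})\le h(\phi X_i)+\delta$.

**Little entropy remains at the end.** Let $z=R_N\cdots R_1x$ with $x\in X$, and let $g\in G$. Record two partial labellings.

- Label each $v\in E$ with $vg\notin FC$ by the letter $z(vg)$. By Lemmas 3(c) and 2, there are at most $e^{\delta m}$ possibilities.
- Label each $d\in F^{-1}E$ with $dg\in C$ by the pair $(i,p)$, where $dg\in C_i$ and $p$ is the boundary pattern read at $dg$ in round $i$. The labels come from a set of size $q=N|A|^{|\partial F|}$. By Lemmas 3(b) and 2 and by (3), the number of possibilities is at most
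$$(kq)^{km/|F|}e^{m/k}\le e^{2m/k}\le e^{\delta m}.$$

These two labellings determine $(gz)|_E$, without knowledge of $x$ or $g$. Indeed, let $v\in E$. If $v$ has a label in the first labelling, that label is $(gz)(v)$. Otherwise the site $vg$ was overwritten, and the resets that overwrote it correspond to the points of $F^{-1}v$ labelled in the second labelling. There is at most one of these per round. If $d$ is the one from the latest round and its label is $(i,p)$, then
$$(gz)(v)=y_p(vd^{-1}).$$
Thus $|(X_N)_E|\le e^{2\delta m}$, and $h(X_N)\le2\delta$. ∎

*Proof of Theorem 1.* Write $W=\phi X$, where $X\subseteq A^G$ is an SFT and $\phi:X\to W$ is one-block. In part 1, take $X=W$ and let $\phi$ be the identity. Given $h(V)\le a<b\le h(W)$, it suffices in both parts to find an SFT $Z\subseteq X$ with $V\subseteq\phi Z$ and $a<h(\phi Z)<b$.

Apply Proposition 4 with $k$ so large that $2\delta<b-a$. Then $h(\phi X_0)\ge b$ and $h(\phi X_N)\le h(X_N)<b$. The first $i$ with $h(\phi X_i)<b$ therefore satisfies $h(\phi X_i)\ge b-\delta>a$.

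Put $Y=X_i\cup\phi^{-1}V$. Then $\phi Y=\phi X_i\cup V$ also has entropy in $(a,b)$. Choose $M$ with $\log|(\phi Y)_M|<b|M|$, and let
$$Z=\{x\in X:(gx)|_M\in Y_M\text{ for all }g\in G\}.\tag{4}$$
This is an SFT containing $Y$, so $V\subseteq\phi Z$. Also $Z_M=Y_M$, so $(\phi Z)_M=(\phi Y)_M$. By (1),
$$a<h(\phi Y)\le h(\phi Z)\le\frac{\log|(\phi Y)_M|}{|M|}<b.\qquad∎$$

## 5. Two complements

This section is not needed for Theorem 1. It recovers the two remaining results of [BMP] for general $G$. The first is [BMP, Corollary 5.3].

**Corollary 5.** *If $W$ is sofic and $0\le r\le h(W)$, then some subshift of $W$ has entropy $r$.*

*Proof.* We may assume $r<h(W)$. Repeated use of Theorem 1 gives sofic shifts $W\supseteq U_1\supseteq U_2\supseteq\cdots$ with $r<h(U_j)<r+1/j$. Their intersection $U$ is nonempty and has $h(U)\le r$. For each $M$, compactness gives $U_M=(U_j)_M$ for large $j$. Hence $h(U)\ge r$ by (1). ∎

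The second implies the cover theorem [BMP, Theorem 5.1]. It also shows that the cover can be found inside any given one.

**Theorem 6.** *Let $X$ be an SFT, let $\phi$ be a one-block map from $X$ onto $W$, and let $\varepsilon>0$. There is an SFT $Z\subseteq X$ with $\phi Z=W$ such that $h(Y)\le h(\phi Y)+\varepsilon$ for every subshift $Y\subseteq Z$.*

*Proof.* We may assume $X\ne\varnothing$. Run the construction of Proposition 4 with $2\delta<\varepsilon$ and with one change. For each pair $(p,w)$ of the form $(x|_{\partial F},\phi(x)|_F)$ with $x\in X$, fix a point $y_{p,w}\in X$ having that pair. To reset $x$ at $c$, use the point associated with the pair of $cx$.

As before, $R_i$ maps $X$ into $X$. Now also $\phi\circ R_i=\phi$, so $\phi X_N=W$.

In the last step of the construction, record the same two labellings, still with labels $(i,p)$. The pattern $w$ used at the centre $dg$ can be recovered as $w(f)=\phi(gz)(fd)$. So $(gz)|_E$ is determined by the two labellings and the restriction of $\phi(gz)$ to $LF^{-1}E$. This set contains $E$ and has $m$ points. Each pattern in $W_E$ therefore has at most $|A|^{m-|E|}e^{2\delta m}$ preimages in $(X_N)_E$.

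For $E=E_n$ with $n$ large, this number is at most $e^{\varepsilon|E|}$. Fix one such set and call it $M$. Define $Z$ by (4), with $X_N$ in place of $Y$. Then $Z$ is an SFT, $\phi Z=W$, and each pattern in $W_M$ has at most $e^{\varepsilon|M|}$ preimages in $Z_M$.

Let $Y\subseteq Z$ be a nonempty subshift. Given $E$, partition $Y$ according to the restriction of $\phi(y)$ to $MM^{-1}E$. Each class $S$ has $|S_{Mg}|\le e^{\varepsilon|M|}$ for all $g\in M^{-1}E$. By (2), it has $|S_E|\le e^{\varepsilon|M^{-1}E|}$. Summing over the classes gives
$$|Y_E|\le|(\phi Y)_E|\;|A|^{|MM^{-1}E|-|E|}\;e^{\varepsilon|M^{-1}E|}.$$
Taking $E=E_n$ and letting $n\to\infty$ yields $h(Y)\le h(\phi Y)+\varepsilon$. ∎
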